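\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Equidistribution of quadruples in quasi-random groups]{The exponent of equidistribution for $(g,x,gx,xg)$ in quasi-random groups without quotients of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For random elements $g,x$ of a $D$-quasi-random group, the quadruple $(g,x,gx,xg)$ is nearly equidistributed subject to the conjugacy of its last two entries. Austin bounded the error by $O(D^{-1/8})$, and Tserunyan by $O(D^{-1/4})$. We obtain $O(D^{-1/2+\eps})$, where the exponent $1/2$ is optimal, for every finite group whose simple quotients are alternating, or non-orthogonal classical of large rank. The other composition factors are arbitrary. If orthogonal quotients of large rank are also allowed, we obtain $O(D^{-1/3+\eps})$.
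\end{abstract}

\maketitle

Let $G$ be a finite group. Write $\E$ for uniform averages and $\Phi$ for the algebra of conjugation-invariant subsets of $G$, and put
\[\calE(G):=\sup\ \E_g\Big|\E_xf_1(x)f_2(gx)f_3(xg)-(\E f_1)\,\E\big(\mathsf{E}(f_2\,|\,\Phi)\mathsf{E}(f_3\,|\,\Phi)\big)\Big|,\]
the supremum being over $f_1,f_2,f_3:G\to\bbC$ bounded by $1$. As in Gowers~\cite{Gow}, $G$ is \emph{$D$-quasi-random} if all its non-trivial representations have dimension at least $D$. We count the groups $\mathrm{Sp}_{2m}(2^k)\cong\Omega_{2m+1}(2^k)$ as orthogonal.

\begin{thm}\label{thm:main}
For every $\eps>0$ there are $r$ and $C$ with the following property. Let $G$ be a finite $D$-quasi-random group with no simple quotient of Lie type of rank less than $r$.
\begin{enumerate}
\item[(i)] If no simple quotient of $G$ is orthogonal, then $\calE(G)\leq CD^{-1/2+\eps}$.
\item[(ii)] In any case, $\calE(G)\leq CD^{-1/3+\eps}$.
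\end{enumerate}
\end{thm}

Bergelson and Tao~\cite{BT} proved that $\calE(G)\to0$ as $D\to\infty$. Austin~\cite{Aus} obtained the bound $4D^{-1/8}$, and Tserunyan~\cite{Tse}, using a suggestion of Austin, improved it to $3D^{-1/4}$. This appears to be the best bound in the literature.

Theorem~\ref{thm:main} restricts only the simple \emph{quotients} of $G$. So part (i) covers $\SL_m(R)$ for $m>r$ and every finite commutative ring $R$, the wreath products $S\wr A_n$ with $n$ large and $S$ any finite perfect group, and direct products of any number of these. Its exponent cannot be increased. Indeed, take $G=A_n$ with $n$ even, $D=n-1$, and a function $s:\{1,\dots,n\}\to\{\pm1\}$ of mean zero. Let $f_1(x)=s(x^{-1}1)$ and $f_3=1$, and let $f_2(z)$ be the sign of $\E_is(i)s(zi)$. Testing against $s(g1)$ gives $\calE(G)\geq\E_z|\E_is(i)s(zi)|\asymp n^{-1/2}$.

One would like the bound $D^{-1/2+o(1)}$ for all compact $D$-quasi-random groups, and we do not prove this. In particular, we do not improve on~\cite{Tse} for $\SL_2(p)$. Also, unlike~\cite{Aus,Tse}, we use the classification of finite simple groups.

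After one use of Cauchy--Schwarz, the obstacle is the part of a tensor $u\otimes\ol u$ that lies in representations of dimension much smaller than $D^2$. For (i) we pass to a minimal extension of a product of linear and alternating groups. There, that part is essentially a sum of products of vectors with large stabilizers (Lemma~\ref{lem:split}), and each product can be estimated by descending a chain of subgroups (Lemma~\ref{lem:chain}). Part (ii) uses only two steps of this chain. The use of minimal extensions comes from Feit and Tits~\cite{FT}; see also~\cite{HL}. Sorting representations by their fixed vectors is a form of the theory of levels in~\cite{GLT1}, and isolating contributions from point stabilizers is in the spirit of~\cite{KLM}.

\vspace{7pt}

To prove the theorem, it suffices to consider a sequence of groups along which $D$ and $r$ tend to infinity. We write $X\lesssim X'$ for $X\leq D^{o(1)}X'$. The symbols $o(1)$ and $O(1)$ are uniform in everything except parameters declared to be fixed. Call a finite group \emph{admissible} if it is perfect and its simple quotients are alternating or classical, with degrees and ranks tending uniformly to infinity. Thus $G$ is admissible.

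For an irreducible representation $\rho$ of a finite group $Y$, let $d_\rho$ be its dimension and $\beta_\rho=\tr\rho/d_\rho$. For $A\leq Y$, let $P_A$ be the projection onto $A$-fixed vectors, and let $\delta_\rho(A)=\dim\rho^A/d_\rho=\E_A\beta_\rho$. For a vector $y$ with isotypic components $y_\rho$, put
\[\|y\|_*^2:=\sum_{\rho\neq1}d_\rho^{-1}\|y_\rho\|^2.\]
Schur orthogonality gives the following; the first two refine~\cite[Corollary 3 and Lemma 2]{Aus}.
\begin{gather}
\E_h|\langle hy,y'\rangle-\langle P_Yy,P_Yy'\rangle|^2\leq\|y\|_*^2\|y'\|^2,\label{eq:S1}\\
\|P_Y(y\otimes y')\|^2=\E_h\langle hy,y\rangle\langle hy',y'\rangle\leq\sum_\rho d_\rho^{-1}\|y_\rho\|^2\|y'_{\ol\rho}\|^2,\label{eq:S2}\\
\E_g\|P_{gAg^{-1}}y\|^2=\sum_\rho\delta_\rho(A)\|y_\rho\|^2\geq\sum_{\rho^A\neq0}d_\rho^{-1}\|y_\rho\|^2.\label{eq:S3}
\end{gather}
Products of positive definite functions are positive definite. The average of such a function over a subgroup is non-negative, and can only increase when the subgroup shrinks.

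Next we list what is needed about a simple quotient $T$ of an admissible group. If $T=A_n$, let $L$ be its double cover and $W=\{1,\dots,n\}$. If $T$ is classical, with natural module over $\bbF_q$, let $m$ be the dimension of that module in the linear case and its Witt index otherwise. Then let $L=\SL_m(q)$, $W=\bbF_q^m$ and $n=q^m$. There is a natural map $L\to T$, through a Levi subgroup when $T$ preserves a form. Let $L_j\leq L$ be the standard copy of $2.A_{n-j}$ or $\SL_{m-j}(q)$. The group $T$ has a non-trivial representation of dimension at most $n^{2+o(1)}$, and at most $n^{1+o(1)}$ unless it is orthogonal.

Call $t\in T$ \emph{good} if it has at most $\log^2n$ cycles, or, in the classical case, if its eigenspaces on the natural module over $\ol\bbF_q$ have dimension at most $m^{2/3}$. Good elements have centralizers of order $|T|^{o(1)}$.

\begin{enumerate}
\item[(F1)] For fixed $j,k$, a random element of $T$, or of the image of $L_j$, is good with probability at least $1-n^{-k}$. For permutations, use $\E_{S_n}2^{\#\mathrm{cycles}}=n+1$. In a classical group there are $q^{O(m)}$ conjugacy classes~\cite{FG}, and an eigenspace of dimension $s$ forces a centralizer of order at least $q^{s^2/2-O(m)}$; see~\cite[Section 6]{LT}.
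\item[(F2)] If $t$ is good, then $|\beta_\rho(t)|\leq d_\rho^{-1+o(1)}$ for every irreducible projective representation $\rho$ of $T$~\cite{GLT2,LaS}. (Characters of $2.A_n$ that are not restricted from $S_n$ have exponentially large degree, so the centralizer bound suffices for them.) If $\mathcal C$ is the class of $t$, then a bounded power of $\mathcal C^{-1}\mathcal C$ is $T$~\cite{LiS}.
\item[(F3)] Let $V$ be a non-trivial irreducible module over a prime field for a quasisimple group with quotient $T$. If $|V|\leq n^{O(1)}$, then $T$ is classical and $V$ is the natural module or its dual~\cite[Sections 5.3, 5.4]{KL}.
\item[(F4)] A proper subgroup of $L$ of index $n^{O(1)}$ stabilizes a non-empty set of $O(1)$ letters, or a non-zero subspace of $W$ or $W^*$ of dimension $O(1)$; see~\cite[Section 5.2]{DM} and~\cite[Section 5.2]{KL}.
\item[(F5)] The non-trivial constituents of $\bbC[W]$ have multiplicity one. Their dimension is $n-1$ in the alternating case, and at least $(n-q)/(q-1)$ otherwise. All other non-trivial irreducible representations of $L$ have dimension at least $n^{2-o(1)}$, and those of dimension $n^{O(1)}$ occur in $\bbC[W^k]$ with $k=O(1)$~\cite{GLT1,Ras}.
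\item[(F6)] $L$ has trivial Schur multiplier, and $H^2(\SL_m(q),\bbF_q^m)=0$ for large $m$~\cite{Bel}.
\end{enumerate}

We also recall some Clifford theory. Let a non-trivial perfect group $Y$ act faithfully, irreducibly and primitively on a space over $\bbC$ or $\bbF_p$. Normal subgroups act homogeneously, so abelian ones are cyclic and hence central. If $M$ is a minimal non-central normal subgroup and $Z=Z(M)$, then one of the following holds.
\begin{enumerate}
\item[(a)] $M/Z$ is a non-trivial irreducible $Y$-module on which commutators define a non-degenerate form. The absolutely irreducible constituents for $M$ have dimension $|M/Z|^{1/2}$, and over $\bbC$ their characters vanish off $Z$.
\item[(b)] $M$ is a central product of $k\geq2$ quasisimple groups, permuted transitively by $Y$.
\item[(c)] $M$ is quasisimple. Then $Y=MC_Y(M)$, since $\mathrm{Out}(M/Z)$ is solvable.
\end{enumerate}
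If the representation is complex and is not a tensor product of smaller projective representations, then $M$ acts irreducibly.

The first lemma carries (F2) from simple groups to all their quasi-random extensions.

\begin{lem}\label{lem:char}
Let $Y$ be admissible and $D^{1-o(1)}$-quasi-random. For each object below there are at most two simple quotients of $Y$ such that the estimate holds whenever $z\in Y$ has good images in them.
\begin{enumerate}
\item[(i)] In a non-trivial transitive $Y$-set, $z$ fixes a proportion $\lesssim1/D$ of the points.
\item[(ii)] For a non-trivial irreducible $\bbF_pY$-module $V$, one has $|V:C_V(z)|\geq\min(|V|^{1-o(1)},D^4)$.
\item[(iii)] For a non-trivial irreducible complex representation $\pi$, one has $|\beta_\pi(z)|\lesssim1/D$.
\end{enumerate}
Consequently, suppose that the image of $J\leq Y$ in each simple quotient $T$ is $T$, or is conjugate to the image of some $L_j$ with $j=O(1)$. Then, for fixed $s\geq1$ and all $\pi\neq1$,
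\begin{equation}\label{eq:mom}
\E_J|\beta_\pi|^s\lesssim D^{-s},\qquad\hbox{and in particular}\quad\delta_\pi(J)\lesssim1/D.
\end{equation}
\end{lem}

\begin{proof}
Non-trivial $Y$-orbits have size $\gtrsim D$. We prove (i) and then (ii) by induction on $|Y|$, so we may assume that the action is faithful. The estimate (i) is only ever reused in the form `at least half the points move', so no losses accumulate.

(i) We may assume that the action is primitive. A minimal normal subgroup $M$ is then transitive. If $M$ is abelian, the proportion is at most $|M:C_M(z)|^{-1}$, and (ii) applies to $Y/M$. If $M$ is non-abelian simple, it is a direct factor of $Y$, and we apply (F2) to the constituents of the permutation character.

Otherwise $M=S^k$ with $k\geq2$. A point stabilizer $M_\omega$ either projects properly to every factor, or is a product of diagonal subgroups supported on the parts of a $Y$-invariant partition. Call these parts blocks if there are at least two of them, and in the other cases call the factors blocks. By induction, $z$ moves at least half the blocks. Choose a set $I$ of about a sixth of the blocks with $I\cap zI=\emptyset$, and let $M_I$ be their product. If $z$ fixes $\omega$ and $y\omega$, with $y\in M_I$, then $y^{-1}zyz^{-1}\in M_\omega$. This confines $y$ to the projection of $M_\omega\cap M_{I\cup zI}$ to $M_I$, which has index at least $2^{|I|}$. So the proportion of fixed points is at most $2^{-|I|}$, where $|I|\gtrsim D$.

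(ii) Let $\nu(z)$ be the rank of $z-1$, and suppose that $p^{\nu(z)}<D^4$. If $V$ is imprimitive, then (i) gives $\nu(z)\gtrsim D$, which is impossible.

In case (a), use a simple quotient of $Y/C_Y(M/Z)$. Then some $[[z,y],y']$ with $y,y'\in M$ is a non-trivial central element, so $D^{1/2}\lesssim\dim V\leq4\nu(z)$, which is again impossible.

In case (b), $z$ moves a component, so some $y'=[z,y]\neq1$ lies in a product of two components. The other $k-2$ components preserve $(y'-1)V$, and none fixes a non-zero vector. Hence $2\nu(z)\geq2^{k-2}$, although $k\gtrsim D$.

In case (c), use $T=M/Z$. It is $2$-generated, so by (F2), $M$ is generated by two bounded products of conjugates of $z^{\pm1}$. Thus $\dim V=O(\nu(z))$ and $|V|\leq D^{O(1)}$. By (F3), $V=V_1\otimes_{\bbF_q}V_2$ with $V_1$ natural or dual natural, and $z=z_1\otimes z_2$ with $z_1$ good. Triangularizing $z_2$ gives $|C_V(z)|\leq|V|^{o(1)}$.

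(iii) If $\pi$ is imprimitive, use (i). Otherwise factor it into tensor-indecomposable representations $\theta$ of the universal central extension of $Y$. These are primitive, and $d_\theta^2\gtrsim D$ because $\theta\otimes\ol\theta$ is a representation of $Y$. So it suffices to prove $|\beta_\theta(z)|\lesssim\min(d_\theta,D)^{-1}$ using one quotient, and to apply this to one or two factors.

Since $M$ is irreducible, Schur's lemma gives $|\beta_\theta(z)|^2=\E_{y\in M}\beta_\theta([z,y])$. In case (a) this yields
\begin{equation}\label{eq:extra}
|\beta_\theta(z)|^2\leq|V:C_V(z)|^{-1},\qquad V=M/Z,\quad|V|=d_\theta^2,
\end{equation}
and (ii) applies. In case (b), choose a set $I$ of components as in (i). Modulo $Z$, the $I$-coordinates of $[z,y]$ are independent and uniform, so the average is at most $2^{-|I|}$. Case (c) is (F2).

Finally, \eqref{eq:mom} follows from (iii) and (F1).
\end{proof}

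Now let $\bL$ be a direct product of groups $L$ as above, and let $\bL_j$ be the product of their subgroups $L_j$. A \emph{cover} of $\bL$ is a finite group $H$ with a surjection to $\bL$ under which no proper subgroup surjects. Then $H$ is perfect, and the kernel $N$ lies in the Frattini subgroup, so is nilpotent. An irreducible representation $\pi$ of $H$ is of at least one of three types:
\begin{enumerate}
\item[(I)] it factors through $\bL$;
\item[(II)] it is induced from a maximal subgroup, which contains $N$;
\item[(III)] it falls under (a), with $|M/Z|$ larger than any fixed power of the parameter $n$ of some factor.
\end{enumerate}
Indeed, if $N$ acts by scalars, then it acts trivially by (F6). If it does not and $\pi$ is primitive, take $M\leq\pi(N)$. Then $M/Z$ is a self-dual irreducible $\bL$-module, and (F3) applies because the natural module of $\SL_m(q)$ is not self-dual.

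\begin{lem}\label{lem:qr}
If all factors of $\bL$ have $n\geq n_0$, then a perfect group that maps onto $\bL$ with solvable kernel is $n_0^{1-o(1)}$-quasi-random.
\end{lem}

\begin{proof}
Such a group contains a cover. A representation trivial on that cover has solvable and perfect image, so is trivial. For covers, use (I)--(III) and (F5).
\end{proof}

Let $B_j$ be the largest perfect subgroup of the preimage of $\bL_j$ in $H$. It maps onto $\bL_j$. A conjugate of $L_k$ is the pointwise stabilizer of $k$ letters, or of $k$ vectors and $k$ covectors. It follows that
\begin{equation}\label{eq:meet}
B_j\cap gB_kg^{-1}\ \hbox{contains a $B_j$-conjugate of}\ B_{j+2k}\qquad(g\in H).
\end{equation}

Throughout the next four lemmas, $H$ is a cover and \emph{every factor of $\bL$ has $n\gtrsim D$}. A \emph{point} is a letter of an alternating factor, or a one-dimensional subspace of $W$ or $W^*$ for a linear factor. For a point $\xi$, let $A_\xi$ be the largest perfect subgroup of its stabilizer in $H$, and write $P_\xi=P_{A_\xi}$. The image of $A_\xi$ in $\bL$ is the stabilizer of a letter, vector or covector, and $A_\xi$ contains a conjugate of $B_1$. By Lemma~\ref{lem:qr}, the groups $H$, $A_\xi$ and $B_j$ (for fixed $j$) all satisfy the hypotheses of Lemma~\ref{lem:char}.

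Call a non-trivial irreducible representation of $H$ \emph{shallow} if some $P_\xi$ is non-zero on it, and \emph{deep} otherwise.

\begin{lem}\label{lem:deep}
If $\pi$ is deep, then $d_\pi\gtrsim D^2$, and $\delta_\pi(J)\lesssim D^{-2}$ for every $J\leq H$ with image $\bL_2$.
\end{lem}

\begin{proof}
In type (I), either two factors act non-trivially, or one acts by a representation outside $\bbC[W]$; use (F1), (F2) and (F5). In type (III), $\pi$ has a projective tensor factor satisfying~\eqref{eq:extra}; use Lemma~\ref{lem:char}(ii) and (F1).

In type (II), $\pi=\bigoplus_{\eta\in X}\sigma_\eta$ for a primitive $\bL$-set $X$, and
\[\delta_\pi(J)=|X|^{-1}\sum_{\eta\in J\backslash X}\delta_{\sigma_\eta}(J_\eta),\]
where $\delta$ still denotes the proportion of the dimension that is fixed. Either one factor of $\bL$ acts on $X$, or two isomorphic factors act on their common simple quotient by translations. So $J$ has at most $n^8$ orbits, and we are done if $|X|\geq n^{10}$.

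Otherwise one factor acts, and by (F4) $X$ consists of $k$-sets, or of $k$-spaces in $W$ or $W^*$, with $k=O(1)$. Then $|X|\geq n^{k-o(1)}$ and $J$ has $n^{o(1)}$ orbits, which settles $k\geq2$. If $k=1$, then $\sigma_\eta$ has no non-zero $A_\eta$-fixed vector, so $\dim\sigma_\eta\gtrsim D$. Moreover $J_\eta$ contains a perfect subgroup whose image is conjugate to $\bL_3$. This lies in $A_\eta$, and~\eqref{eq:mom} for $Y=A_\eta$ gives $\delta_{\sigma_\eta}(J_\eta)\lesssim1/D$.
\end{proof}

\begin{lem}\label{lem:indep}
Put $N_\xi=N\cap A_\xi$. If $\xi\notin\{\eta,\zeta\}$, then $N=N_\xi(N_\eta\cap N_\zeta)$.
\end{lem}

\begin{proof}
It suffices to show that $N\to\prod_{i=1}^3N/N_{\xi_i}$ is onto for distinct $\xi_1,\xi_2,\xi_3$. If not, nilpotence gives a relation $\chi_1+\chi_2+\chi_3=0$ in some $\bL$-module $X=\mathrm{Hom}(N,\bbF_p)$, with $\chi_i$ vanishing on $N_{\xi_i}$ and, say, $\chi_3\neq0$. Since $[A_{\xi_i},N]\leq N_{\xi_i}$, the group $A_{\xi_i}$ fixes $\chi_i$.

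The module $X$ contains no copy of $\bbF_p$, nor of the natural module of a linear factor or its dual. Indeed, the corresponding quotient of $H$ would split over $\bL$ by (F6) and the K\"unneth formula, contradicting minimality.

So the stabilizer of $\chi_3$ in $\bL$ is a proper subgroup containing the image of $A_{\xi_3}$, and therefore fixes $\xi_3$. It also contains the intersection of the images of $A_{\xi_1}$ and $A_{\xi_2}$. That intersection fixes a third point only when $\xi_1,\xi_2,\xi_3$ are collinear in the same projective space, say that of $W$. Also $\chi_1\neq0$, since $A_{\xi_2}$ moves $\xi_3$.

Choose non-zero $v_i\in\xi_i$ with $v_1+v_2=v_3$, and define $c_i:W\setminus0\to X$ by $c_i(gv_i)=g\chi_i$. Then $c_1(v)+c_2(w)+c_3(v+w)=0$ for all independent $v,w$. Hence
\[c_1(v+t)-c_1(v)=c_2(w+t)-c_2(w)\]
whenever $v,v+t\neq0$ and $w\notin\langle v,t\rangle$. The left side thus depends only on $t$, and defines an additive equivariant map $W\to X$. This map is non-zero because $\chi_1$ is not invariant, a contradiction.
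\end{proof}

The next two lemmas are the basis of Theorem~\ref{thm:main}(i).

\begin{lem}\label{lem:split}
Let $\pi,\pi'$ be unitary representations of $H$ with no non-zero fixed vectors. On $\pi$ one has $\sum_\xi P_\xi\leq3$, and $\|P_\xi P_\eta\|\lesssim D^{-1/2}$ for $\xi\neq\eta$. For $u\in\pi$ and $u'\in\pi'$,
\begin{equation}\label{eq:split}
\Big\|u\otimes u'-\sum_\xi P_\xi u\otimes P_\xi u'\Big\|_*\lesssim D^{-1}\|u\|\|u'\|.
\end{equation}
\end{lem}

\begin{proof}
By orthogonality we may take $\pi,\pi'$ irreducible and $u,u'$ of norm one. Put $\Theta=\sum_\xi P_\xi\otimes P_\xi$. The claims about $P_\xi$ are checked for each kind of representation as it arises.

\emph{Case 1: one representation, say $\pi$, is deep.} Then $\Theta=0$. Choose $H''\leq H'\leq H$ covering $\bL_2$ and $\bL_1$ respectively. Each orbit of points contains a $\xi$ with $H'\leq A_\xi$, so every shallow representation has a non-zero $H'$-fixed vector. By~\eqref{eq:S3} and Lemma~\ref{lem:deep}, any vector $y$ satisfies
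\begin{equation}\label{eq:descend}
\|P_Hy\|^2+\|y\|_*^2\leq\E_{g\in H}\|P_{gH'g^{-1}}y\|^2+D^{-2+o(1)}\|y\|^2.
\end{equation}
Take $y=u\otimes u'$. By~\eqref{eq:S2}, $\|P_{gH'g^{-1}}y\|^2$ is at most the left side of~\eqref{eq:descend} for the cover $gH'g^{-1}$ and the vector $u$. Applying~\eqref{eq:descend} to that cover and averaging gives
\[\|u\otimes u'\|_*^2\leq\delta_\pi(H'')+D^{-2+o(1)}\lesssim D^{-2}.\]

\emph{Case 2: both are shallow, and one, say $\pi$, is non-trivial on $N$.} Then $\pi^N=0$. For $\xi\neq\eta$ we have $N_\xi N_\eta=N$, so $P_\xi P_\eta=0$ on $\pi$. By irreducibility $\sum P_\xi=1$. Hence $1-\Theta$ is the orthogonal projection onto $\bigoplus_\xi P_\xi\pi\otimes(1-P_\xi)\pi'$. By Lemma~\ref{lem:deep}, it suffices to show that no $A_\eta$ fixes a non-zero vector here.

This is clear for the summand $\xi=\eta$, which is $A_\eta$-invariant. In the other summands, even $N_\eta$ fixes no non-zero vector. If $\pi'$ is trivial on $N$, this is because $N_\xi N_\eta=N$. Otherwise $(1-P_\xi)\pi'=\bigoplus_{\zeta\neq\xi}P_\zeta\pi'$. The group $N_\eta\cap N_\zeta$ acts trivially on $P_\zeta\pi'$, and by Lemma~\ref{lem:indep} it fixes no non-zero vector of $P_\xi\pi$.

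\emph{Case 3: both are shallow and trivial on $N$.} Each is then a constituent of $\bbC[W]\cong\bbC[W^*]$ for a single factor $L$. By (F5), $P_\xi$ has rank one for the points of that factor, and it vanishes for all others. Taking traces shows that the scalar $\sum P_\xi$ is at most $3$, so $\sum_\eta\|P_\xi P_\eta\|^2\leq3$. The stabilizer of $\xi$ has orbits of size at least $n^{1-o(1)}$ on the other points of $L$. Therefore $\|P_\xi P_\eta\|^2\leq n^{-1+o(1)}$ for $\xi\neq\eta$.

If $\pi,\pi'$ belong to different factors, then $\Theta=0$ and $\pi\otimes\pi'$ is deep. So let them belong to the same factor, and let unit vectors $e_\xi,e'_\xi$ span $P_\xi\pi,P_\xi\pi'$. The Gram matrix of the vectors $e_\xi\otimes e'_\xi$ differs from the identity by $n^{o(1)}$ in Hilbert--Schmidt norm, and commutes with a monomial action of $L$. On non-trivial isotypic components its eigenvalues have multiplicity at least $n^{1-o(1)}$, so they are within $n^{-1/2+o(1)}$ of $1$. The same then holds for the non-zero eigenvalues of $\Theta$ on such components.

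Since $\Theta$ vanishes on deep components, \eqref{eq:split} follows once its range is known to contain all shallow ones. These are generated by images of functions on $W\times W$ that are invariant under the stabilizer of a letter or non-zero vector $v$. For letters, such functions of $(x,y)$ are spanned by $1_{x=y}=\sum_w1_{x=w}1_{y=w}$ and by products of $1$, $1_{x=v}$ and $1_{y=v}$. For vectors, they are spanned by $1$, the functions $1_{x=av}1_{y=bv}$, and the functions
\[1_{ax+by=cv}=\E_{\lambda\in W^*}\psi(a\lambda(x))\psi(b\lambda(y))\psi(-c\lambda(v)),\]
where $\psi$ is a non-trivial additive character of $\bbF_q$. Each is a combination of products of two functions fixed by the same $A_\xi$, so its image lies in the range of $\Theta$.
\end{proof}

\begin{lem}\label{lem:chain}
Fix $\ell\geq2$. Let $(w_a)_a$ be a finite family of mean-zero functions on $H/A_\xi$, bounded by $2$, whose covariance $\E_aw_a(x)\ol{w_a(x')}$ is $H$-invariant. Put $e=\E_a\|w_a\|_2^2$ and $\phi_{ac}(h)=\langle h(w_a\ol{w_c}),w_a\ol{w_c}\rangle$. Then
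\[\E_{h\in H}\,\E_{a_1,\dots,a_\ell}\,\phi_{a_1a_2}(h)\phi_{a_2a_3}(h)\cdots\phi_{a_\ell a_1}(h)\lesssim(e/D)^{\ell-1}.\]
\end{lem}

\begin{proof}
Let $J$ act transitively on $O$, let $S\geq0$ be an operator on $L^2(O)$, and let $\Psi$ be positive definite on $J$. Since $h\mapsto\tr(h(\|S\|-S))$ is positive definite and $\tr h$ counts fixed points,
\begin{equation}\label{eq:stab}
\E_{h\in J}\tr(hS)\Psi(h)\leq\|S\|\,\E_{x\in O}\E_{J_x}\Psi.
\end{equation}
Let $\Pi_k=\E_{a_0,\dots,a_k}\phi_{a_0a_1}\cdots\phi_{a_{k-1}a_k}$, with $\Pi_0=1$, and let $\gamma(j,k)$ be the maximum of $\E_J\Pi_k$ over conjugates $J$ of $B_j$. Applying~\eqref{eq:stab} to the factor $\phi_{a_\ell a_1}$ bounds the desired average by $16\gamma(1,\ell-1)$. So it suffices to prove
\[\gamma(j,k)\lesssim(e/D)\,\gamma(j+2,k-1)\]
for fixed $j,k$.

Let $J$ be conjugate to $B_j$, and split $H/A_\xi$ into $J$-orbits $O$ of densities $\nu_O$. The covariance operator $C_O$ of the family $(w_a|_O)$ commutes with $J$ and has trace $e$. Counting multiplicities gives $\|C_O\|\lesssim t_O+e/D$, where $t_O=\E_a|\E_Ow_a|^2$. By invariance of the covariance, \eqref{eq:S3} and~\eqref{eq:mom},
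\[\sum_O\nu_Ot_O=\E_a\|P_Jw_a\|^2\lesssim e/D.\]
Now $\E_a\phi_{ac}(h)=\sum_O\nu_O\tr(h\,\ol{w_c}C_Ow_c)$ for $h\in J$, and $\|\ol{w_c}C_Ow_c\|\leq4\|C_O\|$. Apply~\eqref{eq:stab} with $c=a_1$ and $\Psi$ the product of the remaining factors, and then average over $a_1,\dots,a_k$. This gives
\[\E_J\Pi_k\leq4\sum_O\nu_O\|C_O\|\,\E_{x\in O}\E_{J_x}\Pi_{k-1}.\]
By~\eqref{eq:meet}, each $J_x$ contains a conjugate of $B_{j+2}$, as required.
\end{proof}

We now attach a cover to $G$. Let $T_1,T_2,\dots$ be the quotients of $G$ by its maximal normal subgroups, so that $G$ maps onto $\prod T_i$, and let $\bL$ be the product of the associated groups $L$. Take a minimal subgroup of $G$ mapping onto $\prod T_i$, and let $\widetilde G$ be its universal central extension. The kernel of $\widetilde G\to\prod T_i$ is the Frattini subgroup. Let $H$ be a cover of $\bL$ inside the fibre product of $\widetilde G$ and $\bL$ over $\prod T_i$. We obtain maps $H\to\widetilde G\to G$, and~\eqref{eq:mom} for $Y=G$ applies to the images of $H$ and of each fixed $B_j$.

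Every factor of $\bL$ has $n\gtrsim D$ if no $T_i$ is orthogonal. In general we have only $n\gtrsim D^{1/2}$, and the following lemma takes the place of the last four.

\begin{lem}\label{lem:tame}
Fix $0<\eps<1/2$. There is $k=O(1)$ such that every irreducible representation $\rho$ of $G$ with $d_\rho\leq D^{3/2-\eps}$ has a non-zero $B_k$-fixed vector, and every constituent of $\rho|_{B_k}$ has a non-zero $B_{3k}$-fixed vector.
\end{lem}

\begin{proof}
Call a representation of $H$ \emph{tame} if it is spanned by vectors fixed by conjugates of $B_k$, for some $k=O(1)$. By~\eqref{eq:meet}, it suffices to show that $\rho$ is tame, and the tensor product of two tame representations is tame. By (F5), representations of one factor $L$ of dimension at most $D^{3/2}$ are tame.

So is a direct sum of at most $D^{3/2}$ subspaces, each of dimension at most $D^{1/2-\eps}$, that $H$ permutes through $\bL$. To see this, note that the stabilizer of a summand in a factor $L$ has index at most $n^4$. If it is proper, then by (F4) passing to a conjugate of some $L_j$, $j=O(1)$, divides this index by at least $n^{1-o(1)}$. Iterating, the summand is preserved by a conjugate of $B_k$ with $k=O(1)$. By Lemma~\ref{lem:qr}, that group acts trivially on it.

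Consider a non-trivial irreducible tensor-indecomposable representation $\theta$ of $\widetilde G$ with $d_\theta\leq D^{3/2-\eps}$. If it is imprimitive, it is induced from a maximal subgroup. This contains the Frattini subgroup and has index greater than $D$, so $\theta$ is tame. If $\theta$ is primitive, case (b) cannot occur. In case (c), $\theta$ is a projective representation of one $T_i$, so by (F6) $H$ acts through one factor $L$, and $\theta$ is tame.

In case (a), $V=M/Z$ is an irreducible $\prod T_i$-module of order $d_\theta^2<D^3$. If $T_i$ acts non-trivially, then by (F3) $V$ is a sum of at most two copies of its natural module or of the dual. The other factors act through $\mathrm{GL}_2(q)$, hence trivially, so there is one copy. Thus $n\leq D^3$ and $d_\theta\leq n^{1+o(1)}$ for this factor. The kernel of $\theta(\widetilde G)$ on $V$ is solvable, so the only non-abelian composition factor of $\theta(H)$ is $\mathrm{PSL}_m(q)$. Constituents of $\theta|_H$ are too small to be of type (III). Those of type (I) are representations of $L$. Those of type (II) have at least $n^{1-o(1)}$ summands, each of dimension $D^{o(1)}$. So $\theta$ is tame.

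In each case $d_\theta\geq D^{1/2}$. Every constituent of $\rho|_{\widetilde G}$ is therefore a tensor product of at most two tame representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Reduction to a matrix.}\quad Put
\[\Lambda=\E_{g,x}f_0(g)f_1(x)f_2(gx)f_3(xg).\]
The average of $f_2(gx)f_3(xg)$ in either variable is a matrix coefficient of the conjugation representation in the other. By~\eqref{eq:S1}, it is within $D^{-1/2}$ in $L^2$ of the constant $\E(\mathsf E(f_2\,|\,\Phi)\mathsf E(f_3\,|\,\Phi))$. So, as in~\cite{Aus,BT}, we may subtract the mean of $f_1$. We then replace the absolute value by a bounded factor $f_0(g)$ and subtract its mean too. At a cost of $O(D^{-1/2})$ and a constant factor, it remains to bound $\Lambda$ when all $|f_i|\leq1$ and $\E f_0=\E f_1=0$.

Substitute $g=a^{-1}b$ and $x=b^{-1}z^{-1}a$. Then
\begin{equation}\label{eq:Lambda}
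\Lambda=\E_{z,a,b}\,f_2(a^{-1}z^{-1}a)\,f_3(b^{-1}z^{-1}b)\,K_z(a,b),\qquad K_z(a,b)=U(a,b)\ol{U'(a,zb)},
\end{equation}
where $U(a,b)=f_0(a^{-1}b)$ and $U'(a,b)=\ol{f_1(b^{-1}a)}$.

\vspace{7pt}

\emph{Step 2: Restriction to the cover.}\quad In this step and the next, no $T_i$ is orthogonal. In~\eqref{eq:Lambda}, replace $b$ by $xb$ and $z$ by $zh$, and average over $x,h\in H$, acting through their images in $G$. For fixed $z,b$, let $w_a$ and $w'_a$ be the functions $x\mapsto U(a,xb)$ and $x\mapsto U'(a,zxb)$ on $H$, with their means subtracted. By~\eqref{eq:S3} and~\eqref{eq:mom}, those means have $L^2$-norm $\lesssim D^{-1/2}$ in $(a,b,z)$, so may be discarded. By Cauchy--Schwarz, part (i) will follow from
\begin{equation}\label{eq:goal}
\E_{h,x\in H}\big|\E_aF(h,a)w_a(x)\ol{w'_a(hx)}\big|^2\lesssim D^{-1+2/\ell}
\end{equation}
for all $|F|\leq1$ and each fixed $\ell\geq2$.

Both families have covariance invariant under left translation. Hence the vectors $(w_a(x))_a\in L^2(G)$ have the form $\pi(x)u$, for a unitary representation $\pi$ of $H$ on their span. It has no non-zero fixed vectors, and $\|u\|\leq2$. Define $\pi',u'$ likewise. Regard $\pi\otimes\ol\pi$ and $\pi'\otimes\ol{\pi'}$ as acting on spaces of functions of $(a,c)\in G^2$. For vectors $y,y'$ in them, put
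\[\calB(y,y')=\E_{h,x}\E_{a,c}F(h,a)\ol{F(h,c)}\,(xy)(a,c)\,\ol{(hxy')(a,c)}.\]
This form is $H$-invariant, has norm at most one, and the left side of~\eqref{eq:goal} is $\calB(u\otimes\ol u,u'\otimes\ol{u'})$. Applying~\eqref{eq:S1} in $L^2(H)$ for each $(a,c)$, and then Cauchy--Schwarz, gives
\begin{equation}\label{eq:B}
|\calB(y,y')|\leq\|P_Hy\|\|P_Hy'\|+\min\big(\|y\|_*\|y'\|,\ \|y\|\|y'\|_*\big).
\end{equation}

\vspace{7pt}

\emph{Step 3: Splitting over points.}\quad Put $y_\xi=P_\xi u\otimes\ol{P_\xi u}$ and $e_\xi=\|y_\xi\|=\|P_\xi u\|^2$, and define $y'_\xi,e'_\xi$ similarly. Lemma~\ref{lem:split} gives $\sum e_\xi,\sum e'_\xi\leq12$, and~\eqref{eq:S2} gives $\|P_Hy_\xi\|\lesssim D^{-1/2}e_\xi$. The remainder $u\otimes\ol u-\sum y_\xi$ has bounded norm, fixed part $\lesssim D^{-1/2}$, and $*$-norm $\lesssim1/D$ by~\eqref{eq:split}. The same holds for $u'$. So by~\eqref{eq:B} it suffices to estimate $\sum_{\xi,\eta}\calB(y_\xi,y'_\eta)$.

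If $\xi\neq\eta$, then $\calB(y_\xi,y'_\eta)=\calB(P_\eta P_\xi y_\xi,y'_\eta)$ by invariance, and $\|P_\eta P_\xi y_\xi\|_*\lesssim e_\xi/D$ by Lemma~\ref{lem:split}. By~\eqref{eq:B}, these terms contribute $\lesssim\sum e_\xi e'_\eta/D\lesssim1/D$.

For a diagonal term, let $w^\xi_a,w'^\xi_a$ be the averages of $w_a,w'_a$ under right translation by $A_\xi$, and let $t_\xi=(e_\xi e'_\xi)^{1/2}$. The kernel
\[\Gamma_h(a,c)=\big\langle h(w^\xi_a\ol{w^\xi_c}),\,w'^\xi_a\ol{w'^\xi_c}\big\rangle\]
defines a positive operator on $L^2(G)$, so $|\calB(y_\xi,y'_\xi)|^\ell\leq\E_h\tr\Gamma_h^\ell$. With indices taken cyclically, this last average equals
\[\E_{a_1,\dots,a_\ell}\Big\langle P_H\bigotimes_iw^\xi_{a_i}\ol{w^\xi_{a_{i+1}}},\ P_H\bigotimes_iw'^\xi_{a_i}\ol{w'^\xi_{a_{i+1}}}\Big\rangle,\]
which is $\lesssim(t_\xi/D)^{\ell-1}$ by Cauchy--Schwarz and Lemma~\ref{lem:chain}. If $t_\xi\geq1/D$, it follows that $|\calB(y_\xi,y'_\xi)|\lesssim t_\xi D^{-1+2/\ell}$. If $t_\xi<1/D$, the trivial bound $t_\xi^2$ gives the same. Since $\sum t_\xi\leq12$, this proves~\eqref{eq:goal}, and hence part (i).

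\vspace{7pt}

\emph{Step 4: A sixth moment.}\quad For part (ii), fix $0<\eps<1/2$. By~\eqref{eq:Lambda}, $|\Lambda|^6\leq S:=\E_z\tr(K_zK_z^*)^3$. Expanding the trace and using Cauchy--Schwarz as in Step 3, we may assume that $U'=U$. Put
\[u_{ac}=U(a,\cdot)\ol{U(c,\cdot)},\qquad v_{bd}=\ol{U(\cdot,b)}U(\cdot,d).\]
Since $zv_{bd}=v_{zb,zd}$, the operators $Q_z=K_zK_z^*$ and $R_z=K_z^*K_z$ have kernels $\langle zu_{ac},u_{ac}\rangle$ and $\langle v_{bd},v_{zb,zd}\rangle$. Split $u=u^-+u^+$ and $v=v^-+v^+$, where the minus sign denotes the components with $d_\rho\leq D^{3/2-\eps}$. Split $Q$ and $R$ accordingly.

The function $\Psi(z)=\|Q_z^+\|_{\mathrm{HS}}^2$ is a positive definite class function with $\Psi(1)\leq1$, and $\E\Psi\leq D^{-3/2+\eps}$ by~\eqref{eq:S1}. Thus $\Psi-\E\Psi$ is a combination of non-trivial $\beta_\pi$ with non-negative coefficients of sum at most $1$. By~\eqref{eq:mom}, $\|\Psi\|_s\lesssim1/D$ for every fixed $s$. Interpolating between $L^1$ and $L^s$ and letting $s\to\infty$ gives $\E\Psi^{3/2}\lesssim D^{-2+\eps}$. The same applies to $R^+$.

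Now $S=\E_z\tr(Q_zK_zR_zK_z^*)$. So H\"older's inequality, for Schatten norms and in $z$, gives
\[S\leq S^-+2\kappa^{1/3}S^{2/3}+\kappa^{2/3}S^{1/3},\qquad S^-:=\E_z\tr(Q^-_zK_zR^-_zK_z^*),\]
with $\kappa\lesssim D^{-2+\eps}$. It remains to show that $S^-\lesssim D^{-2}$.

\vspace{7pt}

\emph{Step 5: Two restrictions to subgroups.}\quad Let $A$ and $B$ be the images in $G$ of the groups $B_k$ and $B_{3k}$ from Lemma~\ref{lem:tame}. For fixed $a,c$, the function $(K_zR^-_zK_z^*)(c,a)$ is positive definite in $z$, since it equals
\[\E_{b,d}\langle y(b,d),y(zb,zd)\rangle,\qquad y(b,d)=U(c,b)\ol{U(a,d)}v^-_{bd}.\]
Every constituent of $u^-_{ac}$ has a non-zero $A$-fixed vector. So~\eqref{eq:S2} and~\eqref{eq:S3} let us delete the factor $Q^-_z(a,c)$, at the price of restricting $z$ to a random conjugate of $A$. Averaging over $a,c$ gives
\[S^-\leq\E_g\,\E_{z\in gAg^{-1}}\,\E_{b,d}\,R^-_z(b,d)\,\phi_b(z)\ol{\phi_d(z)},\qquad\phi_b(z)=\langle U(\cdot,b),zU(\cdot,b)\rangle.\]
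The function $\phi_b\ol{\phi_d}$ is positive definite. By Lemma~\ref{lem:tame}, the same argument inside $gAg^{-1}$ deletes $R^-_z(b,d)$ and restricts $z$ to a conjugate of $B$. Finally, since $\E f_0=0$, the class function $\E_b\phi_b$ is a combination of non-trivial $\beta_\pi$ with non-negative coefficients of sum at most $1$. Therefore
\[S^-\leq\E_{z\in B}|\E_b\phi_b(z)|^2\leq\max_{\pi\neq1}\E_B|\beta_\pi|^2\lesssim D^{-2},\]
by~\eqref{eq:mom}. Hence $|\Lambda|^6\lesssim D^{-2+\eps}$, which proves part (ii).
\end{proof}

\end{document}
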